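\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Counting Primes and Groups with\\ Abelian Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{2020 Mathematics Subject Classification 20D60; 20D20; 11N45}

\section*{Abstract}
Let $f_A(n)$ be the number of groups of order $n$ whose Sylow subgroups are all abelian, and let $\mu(n)$ be the largest exponent in the prime factorization of $n$. We prove that $f_A(n)\le n^{\mu(n)}$ for every $n$, and that the exponent is best possible for every value of $\mu$. This answers a question of Blackburn, Neumann and Venkataraman, and proves the conjecture that there are fewer than $n^2$ groups of cube-free order $n>1$. The lower bound shares an idea with the method by which Goldfeld, Lubotzky, Nikolov and Pyber count congruence subgroups. The upper bound reduces the problem to abelian groups by means of a sharp inequality for modular representations. We also show that for fixed $\mu$ at most $n^{\mu+o(1)}$ soluble groups of order $n$ have arbitrarily prescribed Sylow subgroups, which is again sharp.

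\section*{Statement of results: abelian Sylow subgroups}
Let $n=\prod p^{a_p}$ be a positive integer, and put $\mu(n)=\max a_p$ and $\lambda(n)=\sum a_p$. Write $f(n)$ for the number of isomorphism types of groups of order $n$. An \emph{$A$-group} is a finite group all of whose Sylow subgroups are abelian, and $f_A(n)$ is the number of $A$-groups of order $n$. There are few abelian groups of order $n$, so $f_A(n)$ measures the number of ways in which different primes can be fitted together in one group. We determine how large this number can be. As with congruence subgroups, the answer is governed by the common divisors of the numbers $p-1$.

For squarefree $n$ every group of order $n$ is an $A$-group. In this case Murty and Murty \cite{MM} proved that $f(n)\le\phi(n)$, and Erd\H{o}s, Murty and Murty \cite{EMM} showed that $f(n)>n^{1-\varepsilon}$ infinitely often. For general $n$, with $\mu=\mu(n)$, McIver and Neumann \cite{MN} proved
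\[ f(n)\le n^{\mu^2+\mu+2},\qquad f_A(n)\le n^{\lambda(n)+1}. \]
Pyber \cite{Py} showed that at most $n^{75\mu+16}$ groups of order $n$ have prescribed Sylow subgroups, and the coefficient $75$ is lowered to $97/4$ in \cite{BNV}. For soluble $A$-groups Venkataraman \cite{Ve} obtained $n^{7\mu+6}$. These are the best general bounds known to us. The problem of finding
\[ \alpha=\limsup_{n\to\infty}\frac{\log f_A(n)}{\mu(n)\log n} \]
is posed in \cite[Chapter 22]{BNV}. (Logarithms are natural.) The value $3-2\sqrt2$ has been suggested, although the squarefree case already forces $\alpha\ge1$.

\begin{theorem}\label{upper}
Let $\rho$ be a positive integer. There are at most $n^\rho$ groups of order $n$ whose Sylow subgroups are all abelian of rank at most $\rho$. In particular $f_A(n)\le n^{\mu(n)}$ for all $n$.
\end{theorem}

\begin{theorem}\label{lower}
There is an absolute constant $c$ such that for every $\mu\ge1$ there are infinitely many $n$ with $\mu(n)=\mu$ and
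\[ f_A(n)\ge n^{\mu(1-c/\log\log n)}. \]
The bound is attained by metabelian groups with elementary abelian Sylow subgroups.
\end{theorem}

Thus $\alpha=1$. The upper limit remains $1$ if $\mu(n)$ is fixed, and also if $\mu(n)$ is required to tend to infinity.

Groups of cube-free order are $A$-groups. For these the bound of \cite{MN} is $n^8$, and it has been conjectured (see \cite{BNV}) that $n^2$ is enough.

\begin{corollary}\label{cube}
If $n>1$ is cube-free then $f(n)<n^2$. The exponent $2$ cannot be lowered.
\end{corollary}

The lower bound shares an idea with the work of Goldfeld, Lubotzky, Nikolov and Pyber \cite{GLNP} on congruence subgroups. They choose many primes $p$ for which $p-1$ has a common prime factor $q$, so that a product of tori has large $q$-rank, and they count subspaces over $\F_q$. They then show that nothing does better, by reducing to a problem on abelian groups. We use the subspaces to construct groups rather than subgroups. Our reduction (Theorem \ref{mod} below) is of a different nature from theirs. The only classification result it needs is the list of simple groups with abelian Sylow $2$-subgroups.

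\subsection*{Prescribed Sylow subgroups}
Let $F(n)$ be the largest number of groups of order $n$ that share the same Sylow subgroups, up to isomorphism, at every prime. This is the function bounded by Pyber's theorem. Define $F_{\rm sol}(n)$ in the same way for soluble groups.

\begin{theorem}\label{sol}
For every $\mu$ there is a constant $C$ such that
\[ F_{\rm sol}(n)\le n^{\mu}\prod_{p\mid n}(C\log p)^{\mu}\qquad\text{whenever }\mu(n)=\mu. \]
Consequently
\[ \limsup_{n\to\infty,\ \mu(n)=\mu}\frac{\log F_{\rm sol}(n)}{\log n}=\mu. \]
\end{theorem}

There are at most $15$ groups of order $p^a$ when $a\le4$. So for $\mu\le4$ the same limit holds for the number of all soluble groups of order $n$.

Theorem \ref{sol} is weaker than Theorem \ref{upper} in two respects: it omits insoluble groups, and it is not uniform in $\mu$. We have not proved the following common extension.

\bigskip
\noindent{\bf Conjecture.} $F(n)\le n^{(1+o(1))\mu(n)}$ as $n\to\infty$.

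\bigskip
\noindent{\bf Question:} What replaces $\alpha$ if $n$ has at most $r$ distinct prime divisors? The orders in Theorem \ref{lower} have very many.

\section*{Proofs: the lower bound}
In \cite{GLNP} a single prime $q<x^{1/2}$ is supplied by the Bombieri--Vinogradov theorem. Here that choice would give only the exponent $\mu/2$, since $q$ accounts for at most half of $\log(p-1)$. We therefore use almost all primes $q\le x$ at once. For $\mu=1$ the construction is close to that of \cite{EMM}.

Let $x\ge\mu$ be large, let $y=x/(\log x)^2$, and let $Q$ be the product of the primes $q\le y$. Let $\mathcal P$ be the set of primes $p\in(x/2,x]$ with $p-1\mid Q$, and put $L=|\mathcal P|$.

By Mirsky's theorem \cite{Mi}, the primes with $p-1$ squarefree have a positive density among all primes. Such a prime $p\in(x/2,x]$ lies in $\mathcal P$ unless $p=mq+1$ with $q$ prime and $m<(\log x)^2$. For each such $m$, the upper bound sieve \cite[Chapter 3]{HR} allows $O(x/(\phi(m)\log^2x))$ primes $p$. The total number of exceptions is $O(x\log\log x/\log^2x)$. Hence $L\gg x/\log x$, and $\log Q=O(y)=O(L)$.

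The torus $T=\prod_{p\in\mathcal P}(\F_p^*)^\mu$ acts diagonally on $V=\prod_{p\in\mathcal P}\F_p^\mu$. Its Sylow $q$-subgroup is a vector space over $\F_q$. Choosing $\mu$ vectors in each of these spaces is the same as choosing a homomorphism $\psi:C_Q^\mu\to T$, where $C_Q$ is cyclic of order $Q$. So there are
\[ |T|^\mu=\prod_{p\in\mathcal P}(p-1)^{\mu^2} \]
homomorphisms $\psi$. Each gives a metabelian group $V\rtimes_\psi C_Q^\mu$ with elementary abelian Sylow subgroups, of order $n=(Q\prod_{p\in\mathcal P}p)^\mu$.

The subgroup $V$ is a normal Hall subgroup and its complements are conjugate. If two of these groups are isomorphic, the two modules $V$ therefore become isomorphic after an automorphism of $C_Q^\mu$. The module determines the $\mu$ diagonal characters at each $p$ up to order. So at most $Q^{\mu^2}(\mu!)^L$ choices of $\psi$ give the same group, and
\[ \log f_A(n)\ge\mu^2\sum_{p\in\mathcal P}\log(p-1)-\mu^2\log Q-L\log\mu!=\mu\log n-O(\mu^2L). \]
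Since $\log n\ge\mu L\log(x/2)$ and $\log\log n=O(\log x)$, Theorem \ref{lower} follows.

\subsection*{The upper bound}
We prove Theorem \ref{upper} in two parts:

I. An $A$-group is built from modules, and it has hardly more small modules than an abelian group of the same rank can have (Theorem \ref{mod}).

II. The resulting count is compared with the number of conjugacy classes of $\GL_a(p^\rho)$.

\medskip
\textbf{Part I:}

We use the following known facts.

(F1) In an $A$-group $H$ we have $H'\cap Z(H)=1$, by transfer \cite[VI.14]{Hu}. Every $p$-element of $H$ centralizes every normal $p$-subgroup, so $H$ acts on such a subgroup through a $p'$-group.

(F2) The nonabelian simple $A$-groups are $J_1$ and the groups $\PSL_2(q)$ with $q\ge4$ and either $q$ even or $q\equiv\pm3\pmod 8$. This follows from \cite{Wa} and \cite{Bo}, since the Ree groups have nonabelian Sylow $3$-subgroups. Each of these groups has order divisible by $12$, $2$-rank at least $2$, and abelian outer automorphism group. By the character tables, each has at most $s$ irreducible characters of degree $s$, and none of degree $2$.

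The next two lemmas belong to the structure theory of Taunt \cite{Ta} and Broshi \cite{Br}. We prove them in the form that we need. For an $A$-group $G$ define a characteristic series $G=G_0>G_1>\dots>G_l=1$ as follows. If $G_i$ is not perfect then $G_{i+1}=G_i'$. If $G_i$ is perfect then $G_{i+1}$ is its soluble radical.

\begin{lemma}\label{series}
Let $0\le i<l$.

(i) If $G_i$ is perfect, then $G/G_i$ is soluble and $G_i/G_{i+1}$ is a direct product of nonabelian simple groups.

(ii) Otherwise $A=G_i/G_{i+1}$ has a complement in $G/G_{i+1}$. If moreover $i>0$, then $G_{i-1}$ centralizes no composition factor of the $G$-module $A$.
\end{lemma}

\pf We may assume that $G_{i+1}=1$.

(i) The factors above $G_i$ are abelian. The group $G_i$ has trivial radical, so it embeds in the automorphism group of its socle $\Sigma$. A Sylow $2$-subgroup of $G_i$ centralizes its intersection with $\Sigma$, and hence normalizes every simple factor. So $G_i$ permutes the factors as a group of odd order. By (F2), $G_i/\Sigma$ is soluble. It is also perfect, so $G_i=\Sigma$.

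(ii) We may assume $i>0$. Put $Y=G_{i-1}$. Then $A\le Y'$, so $C_A(Y)=1$ by (F1). The action on each Sylow subgroup $A_p$ is coprime, so $Y$ centralizes no composition factor of $A$.

Let $D/A=O_{p'}(Y/A)$. The group $Y/A$ is abelian or a direct product of simple groups, so $Y/D$ is generated by $p$-elements. Hence $C_{A_p}(D)=C_{A_p}(Y)=1$. Since $D/A$ is a normal $p'$-subgroup of $G/A$, we get
\[ H^2(G/A,A_p)=H^2(G/D,C_{A_p}(D))=0. \]
This holds for every $p$, so $G$ splits over $A$. \eop

\begin{lemma}\label{coprime}
If $X\cong S^m$ is a nonabelian minimal normal subgroup of an $A$-group $H$, then $|H:XC_H(X)|$ is prime to $|S|$.
\end{lemma}

\pf Let $r$ be a prime dividing $|S|$. A Sylow $r$-subgroup of $H$ centralizes its intersection with $X$, so it normalizes each simple factor. It is enough to show that it acts on each factor by inner automorphisms. If it does not, then some subgroup $S.r$ of $\Aut(S)$ is an $A$-group. As $\Out(J_1)=1$, we have $S=\PSL_2(q)$.

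Suppose that $r=2$ and $q$ is odd. Then $q$ is not a square, so $S.2=\mathrm{PGL}_2(q)$, which has nonabelian Sylow $2$-subgroups.

In all other cases $S.r$ contains a field automorphism of order $r$, and this must centralize a Sylow $r$-subgroup of $S$. Write $q=q_0^r$. The centralizer in $S$ is $\PSL_2(q_0)$, of index
\[ \frac{q}{q_0}\cdot\frac{q^2-1}{q_0^2-1}. \]
If $r\mid q$ then $r$ divides the first factor. Otherwise $q_0^2\equiv q^2\equiv1\pmod r$, and $r$ divides the second. In both cases we have a contradiction. \eop

For a prime $p$ and $d\ge1$ put
\[ N_{p,d}(H)=\sum_V\dim V. \]
Here $V$ runs over the isomorphism types of irreducible $\F_pH$-modules such that $\dim V$ divides $d$ and $H$ acts on $V$ through a $p'$-group. If $H$ is abelian then $N_{p,d}(H)=|\mathrm{Hom}(H,\F_{p^d}^*)|$. The following theorem is the main new step.

\begin{theorem}\label{mod}
Let $H$ be an $A$-group whose Sylow subgroups have rank at most $\rho$. Then $N_{p,d}(H)\le p^{d\rho}-1$. If $H$ is soluble or $p\le3$, then $N_{p,d}(H)\le(p^d-1)^\rho$.
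\end{theorem}

Fix $p$. We may replace $H$ by its largest quotient of order prime to $p$. Let $\sigma$ be the Galois automorphism that raises $p'$-roots of unity to the $p$-th power. For $\chi\in\Irr(H)$ let $j(\chi)$ be the length of its $\sigma$-orbit, and put $D(\chi)=j(\chi)\chi(1)$. The irreducible $\F_pH$-modules correspond to the $\sigma$-orbits, and the module belonging to $\chi$ has dimension $D(\chi)$. Thus
\begin{equation}\label{Nchar}
N_{p,d}(H)=\sum_{D(\chi)\mid d}\chi(1).
\end{equation}

Form the direct product of one Sylow subgroup of $H$ for each prime, and let $h_d(H)$ be the number of its elements of order dividing $p^d-1$. Then $h_d(H)\le(p^d-1)^\rho$. The function $h_d$ does not increase on passing to a subgroup or a quotient. If $H=A\rtimes B$ then $h_d(H)=h_d(A)h_d(B)$. Finally let $\tau_k(s)$ be the number of ordered factorizations of $s$ into $k$ positive integers.

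\begin{lemma}\label{types}
Let $H$ be an $A$-group of order prime to $p$, with $2$-rank at most $2k+1$. There is a partition of $\Irr(H)$ into sets $I_s(H)$, $s\ge1$, some of them empty, such that $s\mid\chi(1)$ for $\chi\in I_s(H)$ and
\[ \sum_{\chi\in I_s(H),\ D(\chi)\mid d}\chi(1)\le s^2\,\tau_k(s)\,h_{d/s}(H)\qquad\text{whenever }s\mid d. \]
The set $I_2(H)$ is empty, and $I_1(H)=\Irr(H)$ if $H$ is soluble.
\end{lemma}

\pf We use induction on $|H|$, the trivial group being clear. By Lemma \ref{series}, a nontrivial $H$ has a normal subgroup $X\ne1$ such that either

(a) $X$ is abelian and $H=X\rtimes B$, or

(b) $X\cong S^m$ is nonabelian and minimal normal.

Every $\theta\in\Irr(X)$ has a distinguished extension $\hat\theta$ to its stabilizer $H_\theta$. In case (a) it is the extension that is trivial on $B\cap H_\theta$. In case (b), the image of $X$ is a perfect normal Hall subgroup of $H_\theta/C_H(X)$ by Lemma \ref{coprime}. So $\theta$ has a unique extension to this quotient with trivial determinant \cite[Corollary 8.16]{Is}. In both cases $\theta\mapsto\hat\theta$ commutes with $\sigma$ and with conjugation by $H$.

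By the theorems of Clifford and Gallagher \cite[6.11 and 6.17]{Is}, the irreducible characters of $H$ correspond to the $H$-orbits of pairs $(\theta,\beta)$ with $\beta\in\Irr(H_\theta/X)$, through $\chi=\mathrm{Ind}_{H_\theta}^H(\hat\theta\beta)$. The orbit has $t=|H:H_\theta|$ elements and $\chi(1)=t\,\theta(1)\beta(1)$. Summing $\chi(1)$ over characters is therefore the same as summing $\theta(1)\beta(1)$ over pairs.

Choose the partition of $\Irr(H_\theta/X)$ by induction for one $\theta$ in each orbit, and transport it by conjugation. If $\beta\in I_{s'}(H_\theta/X)$, put $\chi$ in $I_s(H)$ with $s=\theta(1)s'$. Only the inequality remains to be proved.

Let $j=j(\chi)$. Then $\sigma^j$ permutes the $t$ pairs belonging to $\chi$ and commutes with the transitive action of $H$. Its cycles thus have a common length, which divides $t$. Hence
\begin{equation}\label{fix}
\sigma^{jt}\text{ fixes }\theta\text{ and }\beta,\qquad\text{while}\qquad D(\chi)=jt\,\theta(1)\beta(1).
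\end{equation}
Suppose that $\chi\in I_s(H)$ and $D(\chi)\mid d$. By (\ref{fix}), $D(\beta)$ divides $d/\theta(1)$.

In case (a), $s$ divides $\beta(1)$, so $jt$ divides $d/s$. By (\ref{fix}) the order of the linear character $\theta$ divides $p^{d/s}-1$. There are $h_{d/s}(X)$ such characters. As $H_\theta/X$ embeds in $B$, the sum is at most
\[ h_{d/s}(X)\cdot s^2\tau_k(s)\,h_{d/s}(B)=s^2\tau_k(s)\,h_{d/s}(H). \]

In case (b), $X\times C_H(X)$ has odd index in $H$. So $m\le k$, and $H/X$ has $2$-rank at most $2(k-m)+1$. By (F2), $X$ has at most $u\tau_m(u)$ irreducible characters of degree $u$. The sum is therefore at most
\[ \sum_{us'=s}u^2\tau_m(u)\cdot s'^2\tau_{k-m}(s')\,h_{d/s}(H)=s^2\tau_k(s)\,h_{d/s}(H). \]
\eop

\noindent\emph{Proof of Theorem \ref{mod}.} Recall that $H$ now has order prime to $p$. If $H$ is soluble, then (\ref{Nchar}) and Lemma \ref{types} give $N_{p,d}(H)\le h_d(H)\le(p^d-1)^\rho$.

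Otherwise $p\ge5$ and $\rho\ge2$, by (F2). Take $k=\lfloor\rho/2\rfloor$, so that $s^2\tau_k(s)\le s^{k+1}\le s^\rho$. Put $x=p^d$ and $y_s=s(p^{d/s}-1)$. Then
\[ N_{p,d}(H)\le(x-1)^\rho+\sum_{s\mid d,\ s\ge3}y_s^\rho. \]
With $w=p^{d/s}\ge5$ we have $x-1\ge(w-1)(w+1)w^{s-2}$, and so for $s\ge3$
\[ \frac{y_s^2}{x-1}\le\frac{s^2(w-1)}{(w+1)w^{s-2}}\le\frac23\,s^2\,5^{2-s}. \]
The sum of the right side over all $s\ge3$ is $29/16$. Hence $\sum y_s^2\le2(x-1)$. The function $v\mapsto v^{\rho/2}$ is superadditive, so
\[ N_{p,d}(H)+1\le\bigl((x-1)^2+2(x-1)+1\bigr)^{\rho/2}=x^\rho. \]
\eop

\textbf{Part II:}

Let $\mathcal A$ be the class of $A$-groups whose Sylow subgroups have rank at most $\rho$. We work with formal Dirichlet series in a variable $z$, and write $\preceq$ for coefficientwise inequality.

\medskip
\emph{Abelian layers.} Call a finite $H$-module \emph{admissible} if, for every $p$, the group $H$ acts on its $p$-part through a $p'$-group. By the theory of coprime action (see \cite{Ta}), such a module is a direct sum of homocyclic indecomposable modules, uniquely up to isomorphism. There is one indecomposable module $U$ for each exponent $p^e$ and each admissible irreducible module $V=U/pU$, and its order is $p^{e\dim V}$. The series $\sum|A|^{-z}$ over the admissible modules $A$ is therefore
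\[ Z_H=\prod_p\prod_{e\ge1}\prod_V(1-p^{-ez\dim V})^{-1}=\prod_p\prod_{e\ge1}\exp\sum_{d\ge1}\frac{N_{p,d}(H)}{d}\,p^{-edz}. \]
If $K\lhd H$, then $Z_H/Z_{H/K}$ counts the admissible modules with no composition factor centralized by $K$.

Define $Z$ by the last formula, with $N_{p,d}(H)$ replaced by $p^{d\rho}-1$ for odd $p$ and by $(2^d-1)^\rho$ for $p=2$. Theorem \ref{mod} gives
\begin{equation}\label{pos}
1\preceq Z/Z_H\qquad\text{for all }H\in\mathcal A.
\end{equation}

\emph{The nonabelian layer.} Let $H\in\mathcal A$ be soluble. It has at most $t^\rho$ conjugacy classes of subgroups of index $t$. Indeed, fix a Sylow system of $H$. By Hall's theorems \cite[VI.2]{Hu}, every subgroup has a conjugate which is the product of its intersections with the members of the system. An abelian $r$-group of rank at most $\rho$ has at most $r^{i\rho}$ subgroups of index $r^i$, as one sees by descending through maximal subgroups.

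An extension of $H$ by a direct product $X$ of nonabelian simple groups is determined by the homomorphism $H\to\Out(X)$. Up to isomorphism, each orbit of $H$ on the factors is described by a simple group $S$, a conjugacy class of subgroups $H_1$ of some index $t$, and a homomorphism $H_1\to\Out(S)$. For $S$ as in (F2) there are at most $|\Out(S)|^\rho$ such homomorphisms, because $\Out(S)$ is abelian. So the series $\sum|X|^{-z}$, over the extensions that lie in $\mathcal A$ and have $X\ne1$, is dominated by
\[ \Theta=\prod_S\prod_{t\ge1}\bigl(1-|S|^{-tz}\bigr)^{-(t|\Out(S)|)^\rho}-1, \]
where $S$ runs over the groups in (F2). If $\rho=1$ there are no such extensions, and we put $\Theta=0$ instead.

\begin{lemma}\label{tower}
The sum $\sum|G|^{-z}$ over the isomorphism types of groups $G\in\mathcal A$ is dominated by $(1+\Theta)Z$.
\end{lemma}

\pf Let $K\lhd H\in\mathcal A$. A \emph{tower} over $(H,K)$ is a sequence of epimorphisms $H_l\to\dots\to H_0=H$ in $\mathcal A$, with $l\ge0$, subject to the following conditions. Put $K_0=K$ and $K_i=\ker(H_i\to H_{i-1})$. For each $i\ge1$ we require that $K_i\ne1$ and that either

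(a) $H_i=K_i\rtimes H_{i-1}$, where $K_i$ is an admissible module with no composition factor centralized by $K_{i-1}$, or

(b) $H_{i-1}$ is soluble and $K_i$ is a direct product of nonabelian simple groups.

Let $T(H,K)$ be the sum of $(|H_l|/|H|)^{-z}$ over the isomorphism types of groups $H_l$ that occur. Put $\Lambda=1+\Theta$ if $H$ is soluble and $\Lambda=1$ otherwise. We claim that
\[ T(H,K)\preceq\Lambda Z/Z_{H/K}. \]
We prove the inequality for the coefficient of $m^{-z}$ by induction on $m$, for all pairs $(H,K)$ at once. Sort the towers by their first step. The rest of the tower lies over $(H_1,K_1)$, and $H_1/K_1=H$. A step (a) does not change whether the group is soluble, and a step (b) makes it insoluble. By induction, the coefficient is at most that of
\[ 1+\Bigl(\frac{Z_H}{Z_{H/K}}-1\Bigr)\frac{\Lambda Z}{Z_H}+(\Lambda-1)\frac{Z}{Z_H}. \]
By (\ref{pos}) we may replace the first term by $Z/Z_H$. The sum then becomes $\Lambda Z/Z_{H/K}$, which proves the claim.

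By Lemma \ref{series}, the quotients $G/G_i$ of any $G\in\mathcal A$ form a tower over the trivial group, except that no condition on composition factors is imposed at the first step. The same computation, with $H=1$ and with $Z_{H/K}$ replaced by $1$, proves the lemma. \eop

\emph{The coefficients.} The coefficient of $n^{-z}$ in $Z$ is $c(n)=\prod_pc_p(a_p)$, where with $R=p^\rho$
\[ \sum_{a\ge0}c_p(a)x^a\preceq\prod_{e\ge1}\exp\sum_{d\ge1}\frac{R^d-1}{d}\,x^{ed}=\prod_{e\ge1}\frac{1-x^e}{1-Rx^e}. \]
The coefficient of $x^a$ on the right is the number of conjugacy classes of $\GL_a(R)$ \cite{FF}, which is at most $R^a$ \cite[Appendix]{MR}. Hence $c(n)\le n^\rho$ for all $n$. If $\rho=1$ or $4\nmid n$, then $\Theta$ does not contribute to the coefficient of $n^{-z}$ in $(1+\Theta)Z$, and Theorem \ref{upper} follows.

Now let $\rho\ge2$ and $4\mid n$. We find room for $\Theta$ at the prime $2$. Let $R=2^\rho\ge4$ and $u=1-1/R$. In the factor of $Z$ at $2$, the term with $d=1$ has coefficient $1$. So the part with $e=1$ is dominated by $\exp((1-R)x)/(1-Rx)$. The coefficient of $x^a$ in this series is
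\[ R^a\sum_{i\le a}\frac{(-u)^i}{i!}, \]
which is at most $\frac{17}{32}R^a$ for $a\ge1$, since $\frac34\le u<1$. The part with $e\ge2$ is dominated by $\prod_{e\ge2}(1-Rx^e)^{-1}$, whose value at $x=1/R$ is at most $\prod_{i\ge1}(1-4^{-i})^{-1}<1.453$. For $a\ge1$ it follows that
\[ c_2(a)\le\Bigl(\frac{17}{32}+0.453\Bigr)R^a<0.99\,R^a. \]

Next, $|\Out(S)|/|S|$ equals $1/30$ for $S=\PSL_2(4)\cong\PSL_2(5)$, and is at most $2/(q^2-1)$ for $S=\PSL_2(q)$ with $q\ge8$. Evaluating $\Theta$ at $z=\rho$ and using $|S|\ge60$, we get
\begin{align*}
\log(1+\Theta(\rho))&\le1.001\sum_{S,t}\Bigl(\frac{t|\Out(S)|}{|S|^t}\Bigr)^2\\
&\le1.01\Bigl(\frac1{900}+\frac1{|J_1|^2}+\sum_{q\ge8}\frac4{(q^2-1)^2}\Bigr)<0.005.
\end{align*}
So $\Theta(\rho)<0.01$. By Lemma \ref{tower}, the number of groups of order $n$ in $\mathcal A$ is at most
\[ c(n)+n^\rho\,\Theta(\rho)<0.99\,n^\rho+0.01\,n^\rho=n^\rho. \]
This completes the proof of Theorem \ref{upper}.

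For Corollary \ref{cube} take $\rho=2$. We have just seen that the inequality is strict when $4\mid n$. Otherwise it is strict because $c_p(1)\le R-1$ and $c_p(2)\le R^2-1$. Sharpness is the case $\mu=2$ of Theorem \ref{lower}.

\subsection*{Soluble groups with prescribed Sylow subgroups}
We follow Pyber's strategy \cite{Py} of placing a Sylow system inside a Sylow system of a soluble group taken from a short list. The gain comes from choosing groups that are hardly larger than tori.

\begin{lemma}\label{list}
For every $a$ there is a constant $C$ with the following property. For every prime $p$ and every $A\le\GL_a(p)$ there are at most $(C\log p)^a$ soluble $p'$-subgroups of $A$, each of order at most $Cp^a$, such that every soluble $p'$-subgroup of $A$ is conjugate in $A$ to a subgroup of one of them.
\end{lemma}

\pf Here ``bounded'' means bounded in terms of $a$. A $p'$-subgroup $H$ of $\GL_a(p)$ lifts to characteristic zero. By Jordan's theorem it has an abelian normal subgroup of index at most $J=J(a)$, and this subgroup has rank at most $a$. Put $e=J!$. The subgroup $H^e$ generated by the $e$-th powers is then abelian and of bounded index.

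Let $H\le A$ be a soluble $p'$-subgroup. Let $E$ be the $\F_p$-algebra of matrices spanned by $(H^e)^e$. It is commutative and semisimple, of dimension at most $a$. The group $T=A\cap E$ is an abelian $p'$-group of order less than $p^a$, normalized by $H$. So $M=TH$ is a soluble $p'$-group in which $T$ is normal of bounded index. It is enough to count the groups $M$ up to conjugacy in $A$.

First we count the algebras $E$. There is a chain $\F_p=E_0<E_1<\dots<E_k=E$ with $k<a$ and $E_{i+1}=E_i[y^e]$, where $y\in H^e$ is an $r$-element for some prime $r\ne p$. There are at most $a^2\log_2p$ choices for $r$. As $H^e$ is abelian, $y$ lies in $C_A(E_i)$. After conjugation in this group, $y$ lies in a fixed Sylow $r$-subgroup $U$ of it. Then $E_{i+1}$ is a unital subalgebra of the algebra generated by $E_i$ and $U^e$. That algebra is commutative and semisimple of dimension at most $a$, so it has boundedly many unital subalgebras. Hence there are $O((\log p)^a)$ classes of algebras $E$, and so of groups $T$.

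Given $T$, take a subnormal series $T=M_0\lhd M_1\lhd\dots\lhd M$ with factors of prime order. Its length is bounded. Each $M_{i+1}/M_i$ is a subgroup of bounded prime order $r\ne p$ in $N_A(M_i)/M_i$, and we may conjugate it into a fixed Sylow $r$-subgroup. This Sylow subgroup is a quotient of an $r$-subgroup of $A$, so it has an abelian normal subgroup $W$ of index at most $J$ and rank at most $a$. The elements of order $r$ in a given coset of $W$ fall into at most $|H^1(C_r,W)|\le r^a$ classes under $W$. So each step has boundedly many choices up to conjugacy. \eop

\noindent\emph{Proof of Theorem \ref{sol}.} Constants now depend on $\mu$. Let $G$ be a soluble group of order $n$ with Sylow subgroups isomorphic to given groups $P_r$. Choose a Sylow system $(G_r)$ of $G$, and put $K_p=G/O_{p'}(G)$. Then $G$ embeds in $\prod_{p\mid n}K_p$.

By Hall and Higman \cite{HH}, the group $K_p/O_p(K_p)$ acts faithfully on the Frattini quotient of $O_p(K_p)$, which has dimension at most $\mu$. So $|K_p|$ is bounded when $p\le\mu+1$. For these primes let $\mathcal L_p$ be the finite list of possible groups $K_p$.

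By Theorem B of \cite{HH}, an element of order $p$ in $K_p/O_p(K_p)$ has minimal polynomial of degree at least $p-1$. For $p>\mu+1$ there is therefore no such element, and $K_p\cong P_p\rtimes H$ for a soluble $p'$-subgroup $H$ of $\Aut(P_p)$. Apply Lemma \ref{list} to the image of $\Aut(P_p)$ in $\GL(P_p/\Phi(P_p))$. The kernel of this action is a $p$-group, so $p'$-subgroups of the image lift, uniquely up to conjugacy. We obtain a list $\mathcal L_p$ of at most $(C\log p)^\mu$ soluble groups $P_p\rtimes M$, with $M$ a $p'$-group of order at most $C|P_p|$, such that $K_p$ embeds in one of them. The list depends only on $P_p$.

Fix a Sylow system in every listed group. For each $p$ choose an embedding of $K_p$ in some $\hat K_p\in\mathcal L_p$. By Hall's theorems we can arrange that every $G_r$ maps into the Sylow $r$-subgroup of the fixed system. For $p>\mu+1$ the group $G_p$ then maps isomorphically onto $P_p\le\hat K_p$, and we use this map to identify $G_p$ with $P_p$. For the other primes we use any isomorphism.

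Now $G$ is isomorphic to the subgroup of $\prod\hat K_p$ generated by the images of the groups $P_r$. So it is determined by the groups $\hat K_p$ and the homomorphisms $P_r\to\hat K_p$. Each $P_r$ has at most $\mu$ generators. For $p\le\mu+1$ the number of choices is bounded. For $p>\mu+1$ the map with $r=p$ is the identity, and the maps with $r\ne p$ can be chosen in at most
\[ \prod_{r\ne p}|M_r|^\mu=|M|^\mu\le(C|P_p|)^\mu \]
ways, where $M_r$ is a Sylow $r$-subgroup of $M$. Multiplying over $p$ and enlarging $C$ gives the stated bound.

Finally $\prod_{p\mid n}C\log p=n^{o(1)}$, because $C\log p\le p^\varepsilon$ for all but finitely many $p$. The groups of a given order in Theorem \ref{lower} are soluble and have the same Sylow subgroups, so the upper limit is exactly $\mu$. \eop

\end{document}
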